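\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\sN}{\mathsf{N}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ba}{\mathbbm{a}}
\newcommand{\bb}{\mathbbm{b}}
\newcommand{\bc}{\mathbbm{c}}
\newcommand{\bd}{\mathbbm{d}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

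\begin{center}
{\LARGE On the form factors of local operators in the\\[4pt]
Bazhanov-Stroganov model: a short proof}

\vspace{30pt}
\centerline{\bf Abstract}\vspace{10pt}
\parbox{13cm}{\small We consider the Bazhanov-Stroganov model on $\sN$ sites, in general cyclic representations. We give a short proof of the theorem of Grosjean, Maillet and Niccoli on the determinant representation of its form factors. We first solve the quantum inverse problem by a $2\times2$ linear system: two combinations of the values of $\sB^{-1}\sA$ at the zeros of a local quantum determinant form a Weyl pair, whose monomials are a basis of the local operators. We then observe that the elementary operators are tensor products with respect to the separate variables. This gives both their ordering rules and their form factors, which are single determinants of size $\sN-1$. The formulae hold for all separate states and at every site, and no propagator is required.}
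\end{center}

{\small\tableofcontents}

\section{Introduction}

In \cite{GMN} Grosjean, Maillet and Niccoli computed the form factors of the Bazhanov-Stroganov model \cite{BS}, and hence of the chiral Potts model, by Sklyanin's separation of variables (SOV) \cite{Sk}. Their main result\footnote{Proposition 7.1, Remark 2.I and Lemmas 7.2 and 7.3 of \cite{GMN}. We use the numbering of the arXiv version.} has three parts.
\begin{itemize}
\item[\textsf{I)}] The form factors of the local operators $\su_n^{-1}$ and $\alpha_{0,n}^{-1}$ are single explicit determinants.
\item[\textsf{II)}] The same holds for a family of \emph{elementary operators}.
\item[\textsf{III)}] Every operator acting on one site is a linear combination of elementary operators, so its form factors are finite sums of determinants.
\end{itemize}
We prove all three parts in Theorem \ref{main}. The only external input is the SOV-representation of \cite{GN}, which is needed to state the result and is also the starting point of \cite{GMN}.

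\subsection{Literature summary}

The SOV-representation of this model was constructed in \cite{GIPS,GN}. The computation of form factors through the quantum inverse problem goes back to \cite{KMT,MT}. Oota \cite{Oota} noticed that ratios of monodromy entries become local at the zeros of the quantum determinant; we use his idea and prove the instance we need. For the classical inverse problem see \cite{Ku}. The scalar product determinant, the elementary operators and the cofactor argument for part \textsf{I} come from \cite{GMNsg,GMN}. Our proof of part \textsf{I} is a condensed form of theirs.

It is also known that operators which preserve separate states have determinant form factors. This is used in \cite[Section 7.3]{GLR} for operators diagonal in the SOV basis, and the conclusion of \cite{GMN} remarks that local operators send eigenstates to finite sums of separate states. For the sine-Gordon model, the review \cite{Ni} states a formula with determinants of the size of the scalar product, referring to \cite{GMNsg}. For rational spin chains, a complete set of observables with determinant form factors is obtained in \cite{GPR} by functional methods. For the present model we know of no proof of \textsf{I}--\textsf{III} other than that of \cite{GMN}.

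\subsection{Motivations for a new proof}

The simplification concerns parts \textsf{II} and \textsf{III}, and it rests on two observations.

The first is that the inverse problem is linear. In \cite{GMN} the powers of $\sv_n$ are recovered from $p$ conjugates of a rational function of $\sv_n^2$, by a series expansion and a discrete Fourier transform. Here we solve two linear equations and obtain a Weyl pair $\sw_\pm$. Each power of $\sv_n$ is then a single monomial in $\sw_\pm$.

The second is that an elementary operator is a tensor product of $p\times p$ matrices, one for each separate variable. In \cite{GMN} these operators are ordered by exchange relations derived from the Yang-Baxter algebra and the centrality of the averages. Their form factors are then multiple sums, which are resummed by enlarging a Vandermonde determinant. Here the ordering reduces to moving a matrix unit past a diagonal matrix, and the form factor is a scalar product.

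We also need neither the right SOV-representation and its measure nor the propagator. The expression of the propagator through chiral Potts transfer matrices is a separate result of \cite{GMN}, which we do not reprove.

\subsection{Paper organization}

Section 2 defines the model and its separate states. Section 3 computes matrix elements of tensor products. Section 4 solves the inverse problem, and Section 5.1 proves the theorem. The rest of Section 5 is not needed for the proof. It recovers the formulae in the shape given in \cite{GMN} and shows that one degree bound stated there has to be corrected.

\section{The Bazhanov-Stroganov model}

\subsection{Definitions}

Let $\sN\ge2$, let $p\ge3$ be odd and let $q$ be a primitive $p$-th root of unity, with a fixed square root. Put $s(x)=x-x^{-1}$. Since $q^2$ is also primitive,
\begin{equation}\label{prod}
\prod_{j=0}^{p-1}s(q^jx)=s(x^p).
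\end{equation}
Site $n$ carries the space $\mathbb C^p$ and operators with $\su_n\sv_n=q\sv_n\su_n$ and $\su_n^p=\sv_n^p=1$. They generate the $p^2$-dimensional algebra of \emph{local operators} at that site. The Lax operator is
\begin{equation}\label{lax}
\sL_n(\lambda)=\begin{pmatrix}
\lambda\alpha_n\sv_n-\beta_n\lambda^{-1}\sv_n^{-1}&\su_n(q^{-1/2}\ba_n\sv_n+q^{1/2}\bb_n\sv_n^{-1})\\
\su_n^{-1}(q^{1/2}\bc_n\sv_n+q^{-1/2}\bd_n\sv_n^{-1})&\gamma_n\lambda^{-1}\sv_n-\delta_n\lambda\sv_n^{-1}
\end{pmatrix},
\end{equation}
with non-zero parameters subject to $\alpha_n\gamma_n=\ba_n\bc_n$ and $\beta_n\delta_n=\bb_n\bd_n$. We choose zeros $\mu_{n,\pm}$ of its quantum determinant:
\begin{equation}\label{mu}
\mu_{n,+}^2=-q\frac{\ba_n\beta_n}{\alpha_n\bb_n},\qquad
\mu_{n,-}^2=-q\frac{\bc_n\beta_n}{\alpha_n\bd_n}.
\end{equation}
We also put $a_+=\prod_m\alpha_m$, $a_-=\prod_m(-\beta_m)$, $d_+=\prod_m(-\delta_m)$, $d_-=\prod_m\gamma_m$ and $\Theta=\prod_m\sv_m$.

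Fix a site $n$ and start the monodromy matrix there:
\begin{equation}\label{mono}
\sM(\lambda)=\begin{pmatrix}\sA(\lambda)&\sB(\lambda)\\ \mathsf C(\lambda)&\sD(\lambda)\end{pmatrix}
=\sL_{n-1}(\lambda)\cdots\sL_1(\lambda)\,\sL_\sN(\lambda)\cdots\sL_n(\lambda).
\end{equation}
This is the monodromy matrix of a chain with relabelled sites. The transfer matrix $\tau_2=\sA+\sD$ does not depend on $n$, because operators at different sites commute.

\subsection{SOV-representation}

Unless stated otherwise, the indices $a,b$ run over $1,\dots,\sN-1$. Given non-zero numbers $\eta_1^{(0)},\dots,\eta_\sN^{(0)}$, put, for $1\le j\le\sN$,
\[
S_j=\{q^h\eta_j^{(0)}:h\in\mathbb Z_p\},\qquad Z_j=(\eta_j^{(0)})^p,\qquad V_j=\{\text{functions }S_j\to\mathbb C\}.
\]
On $V_j$ we write $\eta_j$ for multiplication by the variable and $\sT_j$ for the shift $(\sT_jf)(y)=f(y/q)$. Set
\[
\Pi=\prod_a\eta_a,\qquad \sP=\Pi\,\sT_\sN,\qquad
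\mathsf b(\lambda)=\prod_as(\lambda/\eta_a),\qquad
\ell_a(\lambda)=\prod_{b\ne a}\frac{s(\lambda/\eta_b)}{s(\eta_a/\eta_b)}.
\]

\begin{theorem}[{\cite[Theorem 1 and Section 3.1]{GN}}]\label{sov}
For almost all values of the parameters there are numbers $\eta_j^{(0)}$, with $Z_1^2,\dots,Z_{\sN-1}^2$ distinct, and a basis of covectors $\langle\eta|$, $\eta\in S_1\times\dots\times S_\sN$, with the following property. If each vector $|\psi\rangle$ is identified with its wave function $\psi(\eta)=\langle\eta|\psi\rangle$ in $V_1\otimes\dots\otimes V_\sN$, then
\begin{align}
\sB(\lambda)&=\eta_\sN\,\mathsf b(\lambda),\label{B}\\
\sA(\lambda)&=\mathsf b(\lambda)\Big[\lambda a_+\sP+(-1)^{\sN-1}\frac{a_-}{\lambda}\sP^{-1}\Big]+\sum_a\ell_a(\lambda)\,\mathtt a(\eta_a)\sT_a,\label{A}\\
\sD(\lambda)&=\mathsf b(\lambda)\Big[\lambda d_+\Pi\,\sT_\sN^{-1}+(-1)^{\sN-1}\frac{d_-}{\lambda}\Pi^{-1}\sT_\sN\Big]+\sum_a\ell_a(\lambda)\,\mathtt d(\eta_a)\sT_a^{-1}.\label{D}
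\end{align}
Here $\mathtt a,\mathtt d$ are scalar functions on $\bigcup_aS_a$, and $\mathtt a(y)\mathtt d(y/q)$ is the quantum determinant, a non-zero constant times $\prod_ms(y/\mu_{m,+})s(y/\mu_{m,-})$.
\end{theorem}

From now on the parameters are any for which this representation exists. The coefficient of $\lambda^\sN$ in \eqref{A} shows that $\Theta=\sT_\sN$.

\subsection{Separate states and eigenstates}

We write the Vandermonde determinant as
\begin{equation}\label{vdm}
\Delta(y_1,\dots,y_m)=\prod_{i<j}s(y_j/y_i)=\det_{m}\big\|y_i^{2j-m-1}\big\|,\qquad \Delta\equiv\Delta(\eta_1,\dots,\eta_{\sN-1}).
\end{equation}
As $\Delta$ has no zero, every covector has the form $\psi\mapsto\sum_\eta\phi(\eta)\Delta\,\psi(\eta)$ for a unique function $\phi$. For $k\in\mathbb Z_p$ and arbitrary $Q_a,\bar Q_a\in V_a$, the \emph{separate states} $|Q,k\rangle$ and $\langle\bar Q,k|$ are given by
\begin{equation}\label{sep}
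\psi(\eta)=\frac{(\eta_\sN/\eta_\sN^{(0)})^{-k}}{\sqrt p}\prod_aQ_a(\eta_a),\qquad
\phi(\eta)=\frac{(\eta_\sN/\eta_\sN^{(0)})^{k}}{\sqrt p}\prod_a\bar Q_a(\eta_a).
\end{equation}
Both have $\Theta$-eigenvalue $q^k$. They are the separate states of \cite{GMN}, with the one-variable factors of the measure, and an overall sign, absorbed in the $\bar Q_a$. We recall why they include the eigenstates.

\begin{proposition}\label{eig}
Let $(t(\lambda),q^k)$ be a joint eigenvalue of $(\tau_2(\lambda),\Theta)$. Its right and left eigenspaces are spanned by the separate states which satisfy, for all $a$ and $y\in S_a$,
\begin{align*}
t(y)Q_a(y)&=\mathtt a(y)Q_a(y/q)+\mathtt d(y)Q_a(qy),\\
t(y)\bar Q_a(y)&=\mathtt a(qy)\bar Q_a(qy)+\mathtt d(y/q)\bar Q_a(y/q).
\end{align*}
\end{proposition}

\begin{proof}
The function $\lambda^\sN t(\lambda)$ is a polynomial in $\lambda^2$ of degree at most $\sN$, with extreme coefficients $q^{\pm k}a_\pm+q^{\mp k}d_\pm$. On the sector $\Theta=q^k$, Lagrange interpolation therefore gives
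\[
\tau_2(\lambda)-t(\lambda)=\sum_a\ell_a(\lambda)H_a,\qquad H_a=\mathtt a(\eta_a)\sT_a+\mathtt d(\eta_a)\sT_a^{-1}-t(\eta_a).
\]
At each $\eta$ the $\ell_a$ are linearly independent functions of $\lambda$. So $\psi$ is an eigenvector exactly when $H_a\psi=0$ for all $a$. Since $\Delta\ell_a(\lambda)$ does not depend on $\eta_a$, the left equation is likewise equivalent to $H_a^{\top}\phi=0$ for all $a$. The $H_a$ act on different tensor factors, so their common kernel is the tensor product of their kernels, and the same holds for their transposes.
\end{proof}

\section{Product operators between separate states}

\begin{proposition}\label{product}
Let $F=F_1\otimes\dots\otimes F_{\sN-1}\otimes\eta_\sN^{-h}\sT_\sN^{h_0}$, with arbitrary $F_a\in\mathrm{End}\,V_a$. Then
\begin{equation}\label{productff}
\langle\bar Q,k|F|Q,k'\rangle=\delta_{k,k'+h}\,\frac{q^{h_0k'}}{(\eta_\sN^{(0)})^h}\,
\det_{\sN-1}\Big\|\sum_{y\in S_a}\bar Q_a(y)\,y^{2b-\sN}(F_aQ_a)(y)\Big\|,
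\end{equation}
where the Kronecker symbol is taken modulo $p$.
\end{proposition}

\begin{proof}
The sum over $\eta_\sN$ gives the prefactor. In the remaining sum, put $\bar Q_a(\eta_a)(F_aQ_a)(\eta_a)$ into row $a$ of $\Delta=\det\|\eta_a^{2b-\sN}\|$. Only this row depends on $\eta_a$, so the sums can be taken row by row.
\end{proof}

In particular the scalar product is $\delta_{k,k'}\det\|\mathcal M_{a,b}\|$, where
\begin{equation}\label{moments}
\mathcal M_{a,c}=\sum_{y\in S_a}\bar Q_a(y)Q_a(y)\,y^{2c-\sN},\qquad c\in\tfrac12\mathbb Z.
\end{equation}

\section{Representation of local operators by separate variables}

We now omit the index $n$ from $\sL_n$, $\su_n$, $\sv_n$, $\mu_{n,\pm}$ and the parameters of that site. Whenever $\sB(\lambda)$ is invertible we put $\sX(\lambda)=\sB^{-1}(\lambda)\sA(\lambda)$.

\subsection{Reconstruction of all local operators by a Weyl pair}

Let $\kappa_+=q^{-1/2}\mu_+\alpha/\ba$ and $\kappa_-=q^{-1/2}\mu_-\alpha/\bc$, so that $\kappa_+^2=-\alpha\beta/(\ba\bb)$ and $\kappa_-^2=-\alpha\beta/(\bc\bd)$. We use Oota's observation in the following form.

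\begin{lemma}\label{oota}
If $\sB(\mu_+)$ is invertible, then $\sX(\mu_+)=\kappa_+\su^{-1}$. If $\sB(\mu_-)$ is invertible, then so is $\sL_{12}$, and
\begin{equation}\label{alpha0}
\sX(\mu_-)=\kappa_-\,\frac{\bc\sv^2+q\bd}{\ba\sv^2+q\bb}\,\su^{-1}\equiv\alpha_{0,n}^{-1}.
\end{equation}
If both are invertible, then $\sX(\mu_\pm)=\sL_{12}^{-1}\sL_{11}(\mu_\pm)$.
\end{lemma}

\begin{proof}
Put $\rho(x)=q^{-1/2}\ba x+q^{1/2}\bb/x$ and $\sigma(x)=q^{-1/2}\bc x+q^{1/2}\bd/x$. Substituting \eqref{mu} in \eqref{lax} gives
\[
\sL(\mu_+)=\begin{pmatrix}\kappa_+\rho(q\sv)&\su\rho(\sv)\\ \su^{-1}\sigma(q\sv)&\kappa_+^{-1}\sigma(\sv)\end{pmatrix},\qquad
\sL(\mu_-)=\begin{pmatrix}\kappa_-\sigma(q\sv)&\su\rho(\sv)\\ \su^{-1}\sigma(q\sv)&\kappa_-^{-1}\rho(\sv)\end{pmatrix}.
\]
Recall that $\su f(\sv)=f(q\sv)\su$ and that $\sL$ is the rightmost factor of $\sM$. At $\mu_+$ the first column equals the second multiplied on the right by $\kappa_+\su^{-1}$, so the same is true of $\sM(\mu_+)$. At $\mu_-$ the second row equals the first multiplied on the left by $\kappa_-^{-1}\su^{-1}$. Hence $\sA(\mu_-)=G\,\sL_{11}(\mu_-)$ and $\sB(\mu_-)=G\,\sL_{12}$ for one operator $G$. All the claims follow.
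\end{proof}

The full reconstruction holds under the conditions
\begin{equation}\label{generic}
\sB(\mu_+)\text{ and }\sB(\mu_-)\text{ are invertible},\qquad \mu_+^2\ne\mu_-^2 .
\end{equation}
They hold for almost all parameters.\footnote{\label{fn}For any site $m$ and $\mu=\mu_{m,\pm}$, the determinant of $\mu^{\sN-1}\sB(\mu)$ is rational in the parameters. Keeping each $\alpha_l\gamma_l$ fixed, let $\alpha_l\to\infty$ in the factors of \eqref{mono} to the left of $\sL_m$, and $\gamma_l\to\infty$ in those to its right. After rescaling, $\sB(\mu)$ tends to $(\sL_m)_{12}\prod_{l\ne m}\sv_l$, which is invertible if $\ba_m^p+\bb_m^p\ne0$. So this determinant is not identically zero.} They are also required in \cite{GMN}, whose formulae contain $\sB^{-1}(\mu_\pm)$ and a division by $\bb\bc-\ba\bd$.

\begin{proposition}\label{weyl}
Assume \eqref{generic}. The local operators $\sw_\pm=\sL_{12}^{-1}\sv^{\pm1}$ are given by
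\begin{equation}\label{w}
\sw_+=\frac{\mu_+\sX(\mu_+)-\mu_-\sX(\mu_-)}{\alpha(\mu_+^2-\mu_-^2)},\qquad
\sw_-=\frac{\mu_+^{-1}\sX(\mu_+)-\mu_-^{-1}\sX(\mu_-)}{\beta(\mu_-^{-2}-\mu_+^{-2})}.
\end{equation}
The monomials $\sw_+^i\sw_-^j$, $0\le i,j\le p-1$, form a basis of the local operators at site $n$. Moreover
\begin{equation}\label{v}
\sv^{2j}=q^{j(j+1)+p/2}(\ba^p+\bb^p)\,\sw_+^j\sw_-^{p-j},\qquad 0\le j\le p-1.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{oota} says that $\sX(\mu)=\alpha\mu\,\sw_+-\beta\mu^{-1}\sw_-$ for $\mu=\mu_\pm$. Solving these two equations gives \eqref{w}.

From $\sL_{12}\sv=q\sv\sL_{12}$ we get $\sw_+\sw_-=q^2\sw_-\sw_+$. Conjugation by $\sw_+$ and by $\sw_-$ thus multiplies $\sw_+^i\sw_-^j$ by $q^{2j}$ and $q^{-2i}$. These $p^2$ pairs of eigenvalues are distinct, so the monomials are independent and form a basis.

Finally $\sv^2=\sw_-^{-1}\sw_+$, whence $\sv^{2j}=q^{j(j+1)}\sw_+^j\sw_-^{-j}$. In an eigenbasis of $\sv$, the operator $\sw_-^{-1}=\sv\su\rho(\sv)$ is a weighted cyclic shift. Its $p$-th power is the product of the weights, $\prod_{l=0}^{p-1}\rho(q^l)=q^{p/2}(\ba^p+\bb^p)$.
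\end{proof}

\subsection{Expansion in elementary operators}

For $x\in S_a$ define
\begin{equation}\label{O}
\cO_x=\mathtt a(x)\,\big(\delta_{\eta_a,x}\sT_a\big)\prod_{b\ne a}\frac1{s(x/\eta_b)}.
\end{equation}
Since $x$ is a number, $\cO_x$ is a scalar times a tensor product: a matrix unit on $V_a$ and an invertible diagonal matrix on every other factor. Dividing \eqref{A} by \eqref{B} and inserting $1=\sum_{x\in S_a}\delta_{\eta_a,x}$ gives
\begin{equation}\label{X}
\sX(\lambda)=\eta_\sN^{-1}\Big[\lambda a_+\sP+(-1)^{\sN-1}\frac{a_-}{\lambda}\sP^{-1}+\sum_a\sum_{x\in S_a}\frac{\cO_x}{s(\lambda/x)}\Big].
\end{equation}
For $m\ge1$ put
\begin{equation}\label{Om}
\cO_x^{(m)}=\cO_x\cO_{x/q}\cdots\cO_{x/q^{m-1}}=\big(\delta_{\eta_a,x}\sT_a^m\big)\prod_{l=0}^{m-1}\frac{\mathtt a(q^{-l}x)}{\prod_{b\ne a}s(q^{-l}x/\eta_b)}.
\end{equation}
The \emph{elementary operators} are
\begin{equation}\label{E}
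\mathcal E=\eta_\sN^{-h}\,(a_+\sP)^{h_0}\,\cO_{x_1}^{(m_1)}\cdots\cO_{x_r}^{(m_r)},
\end{equation}
where $0\le h,h_0\le p-1$, $r\ge0$, $a_1<\dots<a_r$, $x_i\in S_{a_i}$ and $1\le m_i\le p$. We call $g=\sum_im_i$ the \emph{degree} of $\mathcal E$.

\begin{lemma}\label{span}
A product $\sX(\lambda_1)\cdots\sX(\lambda_m)$ is a linear combination of elementary operators of degree at most $m$.
\end{lemma}

\begin{proof}
By \eqref{X} it is a combination of words in $\eta_\sN^{-1}$, $\sP^{\pm1}$ and at most $m$ letters $\cO_x$. A matrix unit commutes with an invertible diagonal matrix up to a non-zero scalar, and so does $\sT_\sN$ with $\eta_\sN$. Hence any two letters commute up to a non-zero scalar, unless they are $\cO_x,\cO_{x'}$ with $x,x'$ in the same $S_a$. In that case $\cO_x\cO_{x'}=0$ unless $x'=x/q$. Sorting a non-zero word thus gives it the shape \eqref{E}. The exponents can be brought into the stated ranges, since $\eta_\sN^p$ and $\sP^p$ are non-zero scalars and, by \eqref{prod} and \eqref{Om}, $\cO_x^{(j+p)}$ is a multiple of $\cO_x^{(j)}$ for $j\ge1$.
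\end{proof}

\section{Form factors of local operators}

\subsection{Determinant representations}

\begin{theorem}\label{main}
Let $\langle\bar Q,k|$ and $|Q,k'\rangle$ be any separate states, for instance the eigenstates of Proposition \ref{eig}.

\medskip\noindent\textsf{I)} If $\sB(\mu_+)$, respectively $\sB(\mu_-)$, is invertible, then
\begin{align}
\langle\bar Q,k|\su_n^{-1}|Q,k'\rangle&=\kappa_+^{-1}\,\delta_{k,k'+1}\det_{\sN-1}\|\mathcal U_{a,b}(\mu_+)\|,\label{ffu}\\
\langle\bar Q,k|\alpha_{0,n}^{-1}|Q,k'\rangle&=\delta_{k,k'+1}\det_{\sN-1}\|\mathcal U_{a,b}(\mu_-)\|,\label{ffalpha}
\end{align}
where $\mathcal U_{a,b}(\lambda)=\mathcal M_{a,b+1/2}$ for $b\le\sN-2$, and
\begin{equation}\label{U}
\mathcal U_{a,\sN-1}(\lambda)=\sum_{y\in S_a}\frac{\bar Q_a(y)}{\eta_\sN^{(0)}}
\left[\frac{\mathtt a(y)Q_a(y/q)}{s(\lambda/y)}+\Big(a_+\lambda q^{k'}y^{\sN-1}-\frac{a_-y^{1-\sN}}{\lambda q^{k'}}\Big)Q_a(y)\right].
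\end{equation}

\noindent\textsf{II)} For every elementary operator \eqref{E},
\begin{equation}\label{ffE}
\langle\bar Q,k|\mathcal E|Q,k'\rangle=\delta_{k,k'+h}\,\frac{a_+^{h_0}q^{h_0k'}}{(\eta_\sN^{(0)})^h}\;\mathsf f\;\det_{\sN-1}\|\mathcal G_{a,b}\|.
\end{equation}
Here, with $J=\{1,\dots,\sN-1\}\setminus\{a_1,\dots,a_r\}$,
\begin{gather}
\mathcal G_{a_i,b}=x_i^{2b-\sN},\qquad
\mathcal G_{a,b}=\sum_{y\in S_a}\frac{\bar Q_a(y)Q_a(y)\,y^{h_0+2b-\sN}}{\prod_{i=1}^r\prod_{l=0}^{m_i-1}s(q^{-l}x_i/y)}\quad(a\in J),\label{G}\\
\mathsf f=\prod_{i=1}^r\left[x_i^{h_0}\bar Q_{a_i}(x_i)Q_{a_i}(q^{-m_i}x_i)\prod_{l=0}^{m_i-1}
\frac{\mathtt a(q^{-l}x_i)}{\prod_{j<i}s(q^{m_j-l}x_i/x_j)\prod_{j>i}s(q^{-l}x_i/x_j)}\right].\label{f}
\end{gather}

\noindent\textsf{III)} Assume \eqref{generic}. Every local operator at site $n$ is a linear combination of elementary operators of degree at most $2p-2$. Degree at most $p$ suffices for all powers of $\su_n$ and of $\sv_n$. Hence the form factors of any local operator are linear combinations of the expressions \eqref{ffE}, with coefficients independent of the states and with $O(\sN^{2p-2})$ terms at fixed $p$.
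\end{theorem}

\begin{proof}
\textsf{I)} By Lemma \ref{oota} it suffices to treat $\sX(\lambda)$. Let $\mathcal D[Y_a]$ be the determinant whose row $a$ consists of the entries $\eta_a^{2b+1-\sN}$, $b\le\sN-2$, followed by $Y_a$. By \eqref{vdm} and expansion along the last column,
\[
\mathcal D[Y_a]=\sum_a\frac{\Delta}{\prod_{b\ne a}s(\eta_a/\eta_b)}\,Y_a,\qquad
\mathcal D[\eta_a^{\sN-1}]=\Delta\,\Pi,\qquad
\mathcal D[\eta_a^{1-\sN}]=(-1)^\sN\Delta\,\Pi^{-1}.
\]
We may take for $Y_a$ any operator on $V_a$, since entries in different rows still commute. On the sector $\sT_\sN=q^{k'}$, equations \eqref{B} and \eqref{A} therefore read
\[
\Delta\,\sX(\lambda)=\eta_\sN^{-1}\,\mathcal D\Big[\frac{\mathtt a(\eta_a)}{s(\lambda/\eta_a)}\sT_a+a_+\lambda q^{k'}\eta_a^{\sN-1}-\frac{a_-\eta_a^{1-\sN}}{\lambda q^{k'}}\Big].
\]
Apply this to the function $\psi$ of $|Q,k'\rangle$, multiply by the function $\phi$ of $\langle\bar Q,k|$, and sum row by row as in Proposition \ref{product}. The result is $\delta_{k,k'+1}\det\|\mathcal U_{a,b}(\lambda)\|$.

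\textsf{II)} By \eqref{Om}, $\mathcal E$ is the scalar $a_+^{h_0}\prod_{i,l}\mathtt a(q^{-l}x_i)$ times an operator $F$ of the form considered in Proposition \ref{product}. For $a\in J$ the factor $F_a$ is the diagonal matrix $\eta_a^{h_0}/\prod_{i,l}s(q^{-l}x_i/\eta_a)$, which gives the rows $a\in J$ of \eqref{G}. The factor $F_{a_j}$ is the matrix unit $\delta_{\eta_{a_j},x_j}\sT_{a_j}^{m_j}$, placed between diagonal matrices. Those on its left come from $\sP^{h_0}$ and the blocks $i<j$, and are evaluated at $x_j$. Those on its right come from the blocks $i>j$, and are evaluated at $q^{-m_j}x_j$. The matrix unit itself gives the row $\bar Q_{a_j}(x_j)Q_{a_j}(q^{-m_j}x_j)\,x_j^{2b-\sN}$ in \eqref{productff}. Collecting the scalars gives \eqref{f}.

\textsf{III)} By \eqref{w} and Lemma \ref{span}, the basis element $\sw_+^i\sw_-^j$ is a combination of elementary operators of degree at most $i+j\le2p-2$. Every power of $\su$ is a multiple of some $\sX(\mu_+)^j$ with $0\le j<p$. As $p$ is odd, every power of $\sv$ occurs in \eqref{v}, which has $p$ factors. Finally $r\le g\le 2p-2$, so at fixed $p$ there are $O(\sN^{2p-2})$ elementary operators involved.
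\end{proof}

\subsection{Comparison with the original formulae}

\paragraph{Elementary operators.}
Let $x\in S_a$. By \eqref{prod}, the product $\prod_{j=1}^{p-1}s(q^jx/\eta_b)$ equals $s(Z_a/Z_b)/s(x/\eta_b)$ for $b\ne a$, and $p\,\delta_{\eta_a,x}$ for $b=a$. Also $\delta_{\eta_a,x}\sA(x)=\mathtt a(x)\delta_{\eta_a,x}\sT_a$. Hence
\[
\cO_x=\frac{\eta_\sN^{1-p}\,\sB(q^{p-1}x)\cdots\sB(qx)\,\sA(x)}{p\prod_{b\ne a}s(Z_a/Z_b)}.
\]
For $x=q^j\eta_a^{(0)}$ this is the definition of $\cO_{a,j}$ in \cite{GMN}, so the operators \eqref{E} are the ones considered there.

\paragraph{The enlarged determinant.}
Lemma 7.3 of \cite{GMN} uses a determinant of size $\sN-1+d$, $d=rp-g$, made of Vandermonde rows and of the moments \eqref{moments}. This form follows from \eqref{ffE}. Let $z_1,\dots,z_d$ be the numbers $q^jx_i$ with $1\le j\le p-m_i$. For $a\in J$ and $y\in S_a$, identity \eqref{prod} gives
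\[
\frac1{\prod_{i,l}s(q^{-l}x_i/y)}=\frac{\prod_cs(z_c/y)}{\prod_is(Z_{a_i}/Z_a)}.
\]
Take the sums out of $\det\|\mathcal G_{a,b}\|$, use
$\Delta(\eta_1,\dots,\eta_{\sN-1},z_1,\dots,z_d)=\Delta\cdot\Delta(z_1,\dots,z_d)\prod_{a,c}s(z_c/\eta_a)$
with $\eta_{a_i}=x_i$, and put the sums back. This yields
\begin{equation}
\det_{\sN-1}\|\mathcal G_{a,b}\|=\frac{\det_{\sN-1+d}\widetilde{\mathcal G}}{\Delta(z_1,\dots,z_d)\,\prod_{i,c}s(z_c/x_i)\,\prod_{a\in J}\big(Z_a^r\prod_is(Z_{a_i}/Z_a)\big)},
\end{equation}
where, for $1\le b\le\sN-1+d$,
\[
\widetilde{\mathcal G}_{a_i,b}=x_i^{2b-\sN-d},\qquad
\widetilde{\mathcal G}_{\sN-1+c,b}=z_c^{2b-\sN-d},\qquad
\widetilde{\mathcal G}_{a,b}=\mathcal M_{a,b+(h_0+g)/2}\quad(a\in J).
\]

\paragraph{The propagator and the chiral Potts model.}
In \cite{GMN} one keeps the SOV basis $\langle\eta|$ of site $1$ and uses a propagator $\sU_n$, which conjugates $\sL_\sN\cdots\sL_1$ into \eqref{mono}. Whenever $\sU_n$ exists, the covectors $\langle\eta|\sU_n^{-1}$ form an SOV basis for \eqref{mono} with the same $S_j$, $\mathtt a$ and $\mathtt d$. Our elementary operators are then the dressed operators $\sU_n\mathcal E\sU_n^{-1}$ of \cite{GMN}. If the left and right states have $\sU_n$-eigenvalues $\varphi_n$ and $\varphi_n'$, the change of basis multiplies $\phi$ by $\varphi_n$ and $\psi$ by $1/\varphi_n'$. So Theorem \ref{main} holds with the functions $Q_a,\bar Q_a$ of site $1$ and an extra factor $\varphi_n/\varphi_n'$. As in \cite{GMN}, it covers the chiral Potts eigenstates, which are the separate eigenstates of $\tau_2$ described in \cite[Section 5]{GN}.

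\paragraph{Two misprints.}
The selection rule in \eqref{ffu} and \eqref{ffalpha} is printed as $\delta_{k,k'-1}$ in \cite{GMN}; the relation $\Theta\su_n^{-1}=q\su_n^{-1}\Theta$ forces $k=k'+1$. In the explicit expression for $\alpha_{0,n}$ given there, $\su_n$ should stand to the left of the fraction. It then equals $\sA^{-1}(\mu_-)\sB(\mu_-)$, as intended, and agrees with \eqref{alpha0}.

\subsection{The degree bound}

In \cite{GMN} the elementary operators are restricted to $g\le p$, and the proof of Lemma 7.2 there treats the powers of $\su_n$ and of $\sv_n$. Part \textsf{III} gives the same bound for these operators. For general local operators the restriction $g\le p$ cannot be kept, and our bound is optimal.

\begin{proposition}
Assume \eqref{generic}, that $\sN\ge2p-1$, and that $\mathtt a$ has no zero.\footnote{This is the generic case, by the last assertion of Theorem \ref{sov} and footnote \ref{fn}.} Then $\sw_+^{p-1}\sw_-^{p-1}$ is not a linear combination of elementary operators of degree less than $2p-2$.
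\end{proposition}

\begin{proof}
Put $m=2p-2$. Every operator has a unique expansion $\sum_{\nu\in\mathbb Z_p^\sN}c_\nu(\eta)\sT_1^{\nu_1}\cdots\sT_\sN^{\nu_\sN}$. The term $\sT_1\cdots\sT_m$ is absent from elementary operators of degree less than $m$. By \eqref{w} and \eqref{X}, the coefficient of $\sT_a$ in $\sw_\pm$ is a non-zero constant times
\[
\frac{\eta_a^{\pm1}\,\mathtt a(\eta_a)}{\eta_\sN\,s(\mu_+/\eta_a)\,s(\mu_-/\eta_a)\prod_{b\ne a}s(\eta_a/\eta_b)}.
\]
If $\sT_a$ stands to the left of $\sT_b$ in a product, the pair contributes $1/\big(s(\eta_a/\eta_b)s(q\eta_b/\eta_a)\big)$. Put $\xi_a=\eta_a^2$ and $\theta=q^{-2}$. The coefficient of $\sT_1\cdots\sT_m$ in $\sw_+^{p-1}\sw_-^{p-1}$ is then a nowhere vanishing function times
\[
\sum_{\pi\in\mathfrak S_m}\xi_{\pi(1)}\cdots\xi_{\pi(p-1)}\prod_{i<j}\frac{\xi_{\pi(i)}-\theta\xi_{\pi(j)}}{\xi_{\pi(i)}-\xi_{\pi(j)}}
=\Big(\prod_{l=1}^{p-1}\frac{1-\theta^l}{1-\theta}\Big)^2e_{p-1}(\xi_1,\dots,\xi_m).
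\]
This equality says that the Hall-Littlewood polynomial of a single column is the elementary symmetric polynomial \cite[III, (2.1) and (2.8)]{Mac}. The constant is non-zero because $\theta$ has order $p$. The polynomial $e_{p-1}$ has degree one in each variable, so it cannot vanish on a grid with $p$ values of each $\xi_a$.
\end{proof}

\section{Conclusion and outlook}

The form factor theorem of \cite{GMN} follows from the linear reconstruction \eqref{w} and the tensor product form \eqref{O}. All the determinants in Theorem \ref{main} have the size of the scalar product, and their derivation does not use the Baxter equation. The matrices $\mathcal U(\mu_\pm)$ differ only in their last column, so by \eqref{w} the two generators $\sw_\pm$ of the local algebra also have single determinant form factors. Whether the same is true of $\sv_n$, as asked in \cite{GMN}, is not settled here.

\end{document}
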